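\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}
\begin{document}
\title{Short proofs for multiplication operators on $L^{p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of two theorems of Boedihardjo about multiplication by $z$ on $L^{p}(\mu)$, $1<p<\infty$. The first diagonalizes this operator in an unconditional basis, up to a small compact error. The second determines when two such operators are similar modulo compact operators.
\end{abstract}
\maketitle

\section{Introduction}
Let $1<p<\infty$. A finite Borel measure $\mu$ on $\mathbb{C}$ with compact support determines an operator $M_{\mu}$ on $L^{p}(\mu)$, namely
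\[(M_{\mu}f)(z)=zf(z).\]
For $p=2$, Berg's theorem \cite{Berg} shows that $M_{\mu}$ becomes diagonal in an orthonormal basis after a small compact perturbation. It follows that, for infinite supports, the set of cluster points of $\mathrm{supp}(\mu)$ is a complete invariant for unitary equivalence modulo compact operators.

Boedihardjo \cite{Boedihardjo} found what becomes of these facts for other $p$. The diagonalization survives.

\begin{theorem}[\cite{Boedihardjo}]\label{main1}
For each $1<p<\infty$ there is a constant $C(p)$ with the following property. If $\mu$ is a finite, compactly supported measure on $\mathbb{C}$ and $\epsilon>0$, then
\[M_{\mu}=D+K,\]
where $D$ is diagonal in a $C(p)$-unconditional basis of $L^{p}(\mu)$ and $K$ is compact with $\|K\|<\epsilon$.
\end{theorem}

The classification acquires a second invariant. We write $\mu'$ for the nonatomic part of $\mu$.

\begin{theorem}[\cite{Boedihardjo}]\label{main2}
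Let $1<p<\infty$, $p\neq 2$, and let $\mu_{1},\mu_{2}$ be finite measures on $\mathbb{C}$ whose supports are compact and infinite. The following are equivalent.
\begin{enumerate}[(i)]
\item $M_{\mu_{1}}$ is similar to a compact perturbation of $M_{\mu_{2}}$.
\item $\mu_{1}'$ and $\mu_{2}'$ have the same null sets, and $\mathrm{supp}(\mu_{1})$ and $\mathrm{supp}(\mu_{2})$ have the same cluster points.
\end{enumerate}
\end{theorem}

The purpose of this paper is to simplify the proofs in \cite{Boedihardjo}, which are the only ones we know. Apart from textbook facts, we use one outside result: Burkholder's inequality for martingale transforms. It underlies the original proof as well, and some input of this kind is needed, since Theorem \ref{main1} implies that $L^{p}[0,1]$ has an unconditional basis.

Section 2 treats Theorem \ref{main1}. As in \cite{Boedihardjo}, the basis is a generalized Haar system in the sense of Dor and Odell \cite{Dor}. There the error $M_{\mu}-D$ is estimated on each level of the system and the estimates are summed. We take $D$ to be the diagonal part of $M_{\mu}$ itself. The off-diagonal part of a multiplication operator depends continuously on the symbol, and for a step function it has finite rank by orthogonality. So we need no formulas for the basis, no estimates by levels, and no separate treatment of atoms. Approximation by step functions is familiar from the Hilbert space case; see \cite[Section II.4]{Davidson}.

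Section 3 treats Theorem \ref{main2}. We keep two ideas from \cite{Boedihardjo}. One is to compare $l^{2}$ growth with $l^{p}$ growth, in an argument credited there to Korotkov (cf.\ \cite{Korotkov}). The other is to absorb a diagonal operator into an infinite multiple of itself, as in Pe{\l}czy\'nski's decomposition method. The simplifications are as follows.

For (i)$\Rightarrow$(ii), we restrict at the outset to one compact set that is null for $\mu_{2}$ but not for $\mu_{1}'$. The similarity then turns weak convergence into convergence in measure. This removes the simultaneous recursive choice of compact sets, open sets and truncated functions in \cite[Lemma 3.4]{Boedihardjo}. Neither Rosenblum's theorem nor duality is used.

For (ii)$\Rightarrow$(i), we average over disjoint sets, which gives an exact projection and works whether or not the measure has atoms. Each of the two operators can then absorb the atomic part of the other. This replaces the approximate embedding of $l^{p}$, its correction to a direct summand, and the matching of diagonal entries in \cite[Lemmas 3.5--3.7]{Boedihardjo}. The classification up to approximate similarity follows in the same way. Section 4 recalls a question that remains.

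We now fix notation. Measures are finite, Borel and compactly supported in $\mathbb{C}$, and $\Omega(\mu)$ is the set of cluster points of $\mathrm{supp}(\mu)$. For a Borel set $A$, we write $I(A)$ for its indicator and $P_{A}$ for multiplication by $I(A)$.

A finite or infinite sequence $(u_{n})$ of nonzero vectors with dense span is a {\it $C$-unconditional basis} if
\[\Big\|\sum c_{n}a_{n}u_{n}\Big\|\leq C\Big\|\sum a_{n}u_{n}\Big\|\]
for all finitely supported complex sequences $(a_{n})$ and all complex $c_{n}$ with $|c_{n}|\leq 1$. Every bounded sequence $(\lambda_{n})$ then defines a {\it diagonal operator} $u_{n}\mapsto\lambda_{n}u_{n}$ of norm at most $C\sup|\lambda_{n}|$. On $l^{p}$ spaces we always use the canonical basis.

For operators $S$ and $T$ on Banach spaces, $S\sim T$ means that $WS-TW$ is compact for some isomorphism $W$ of the first space onto the second. This is an equivalence relation that respects finite direct sums. Statement (i) of Theorem \ref{main2} reads $M_{\mu_{1}}\sim M_{\mu_{2}}$.

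\section{Proof of Theorem \ref{main1}}
We use Burkholder's inequality in the following form. (The complex case follows from the real one by separating real and imaginary parts.)

\begin{lemma}[\cite{Burkholder}]\label{burkholder}
For each $1<p<\infty$ there is a constant $C(p)$ such that
\[\|c_{1}d_{1}+\ldots+c_{m}d_{m}\|_{p}\leq C(p)\|d_{1}+\ldots+d_{m}\|_{p}\]
for every martingale difference sequence $d_{1},\ldots,d_{m}$ in $L^{p}$ of a finite measure and all complex numbers $c_{n}$ with $|c_{n}|\leq 1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main1}]
The conclusion passes to finite $l^{p}$-direct sums, with the same $C(p)$ and $\epsilon$. So we may assume that $\mu\neq0$ is concentrated on a half-open square $Q_{1}$ of diameter less than $\epsilon/(1+C(p))$.

List the half-open dyadic subsquares of $Q_{1}$ as $Q_{1},Q_{2},\ldots$, and put
\[X_{0}=\{0\},\qquad X_{n}=\mathrm{span}\{I(Q_{1}),\ldots,I(Q_{n})\}\subset L^{\infty}(\mu).\]
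Any two of the squares are nested or disjoint. Hence, for $n\geq1$, $X_{n}$ is a unital algebra closed under conjugation, and so it is the space of functions measurable for a finite $\sigma$-algebra. Every continuous function on $\mathbb{C}$ is in the $L^{\infty}(\mu)$-closure of $\bigcup X_{n}$, so this union is dense in $L^{p}(\mu)$.

Delete repetitions from the chain $(X_{n})$, so that $\dim X_{n}=n$; the chain may now be finite. Choose a unit vector $u_{n}$ in the one-dimensional subspace $X_{n}\ominus X_{n-1}$ of $L^{2}(\mu)$. The $u_{n}$ are martingale differences, so by Lemma \ref{burkholder} they form a $C(p)$-unconditional basis of $L^{p}(\mu)$.

For $\varphi\in L^{\infty}(\mu)$, define operators on $L^{p}(\mu)$ by
\[D_{\varphi}u_{n}=\Big(\int\varphi|u_{n}|^{2}\,d\mu\Big)u_{n},\qquad K_{\varphi}f=\varphi f-D_{\varphi}f.\]
Then $K_{\varphi}$ is linear in $\varphi$, vanishes for constant $\varphi$, and satisfies
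\begin{equation}\label{bound}
\|K_{\varphi}\|\leq(1+C(p))\|\varphi\|_{\infty}.
\end{equation}
Suppose that $\varphi\in X_{m}$ and $n>m$. Then $\varphi u_{n}\in X_{n}$, and $\varphi u_{n}\perp X_{n-1}$ because $\overline{\varphi}X_{n-1}\subset X_{n-1}$. Thus $\varphi u_{n}$ is a multiple of $u_{n}$, that is, $K_{\varphi}u_{n}=0$. So $K_{\varphi}$ has finite rank for every $\varphi\in\bigcup X_{m}$.

Now $M_{\mu}=D_{z}+K_{z}$. Since $z$ is a uniform limit of such $\varphi$, (\ref{bound}) shows that $K_{z}$ is compact. For $a\in Q_{1}$, it also gives $\|K_{z}\|=\|K_{z-a}\|<\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
The first lemma uses the familiar comparison of powers of two operators whose spectra are separated by a circle (cf.\ \cite{Bhatia}).

\begin{lemma}\label{measure}
Let $\nu\neq0$ and $\mu$ be measures with $\mu(\mathrm{supp}(\nu))=0$. Let $L:L^{p}(\nu)\to L^{p}(\mu)$ be an operator for which $LM_{\nu}-M_{\mu}L$ is compact. If $f_{n}\to0$ weakly, then $Lf_{n}\to0$ in measure.
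\end{lemma}
\begin{proof}
Let $a\notin\mathrm{supp}(\nu)$, and let $B$ be the open disc about $a$ of radius $r=\frac12\mathrm{dist}(a,\mathrm{supp}(\nu))$. For every $k\geq1$ the operator $L(M_{\nu}-a)^{k}-(M_{\mu}-a)^{k}L$ is compact. Hence $P_{B}L$ differs by a compact operator from
\[P_{B}(M_{\mu}-a)^{k}L(M_{\nu}-a)^{-k},\]
which has norm at most $r^{k}\|L\|(2r)^{-k}=2^{-k}\|L\|$. So $P_{B}L$ is compact, and $\|P_{B}Lf_{n}\|\to0$. Countably many such discs cover the complement of $\mathrm{supp}(\nu)$, so finitely many cover all but a set of arbitrarily small $\mu$-measure.
\end{proof}

The second lemma is a disjointness argument of the kind introduced by Kadec and Pe{\l}czy\'nski \cite{Kadec}. Formula (\ref{additive}) is a simple case of the Brezis--Lieb lemma \cite{Brezis}; we prove it directly.

\begin{lemma}\label{gauss}
Let $p\neq2$ and let $\nu\neq0$ be nonatomic. An operator $L:L^{p}(\nu)\to L^{p}(\mu)$ that sends weakly null sequences to sequences tending to $0$ in measure cannot be bounded below.
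\end{lemma}
\begin{proof}
Normalize $\nu$ to be a probability measure. Being nonatomic, it carries independent standard Gaussian variables $\gamma_{1},\gamma_{2},\ldots$. They are orthonormal in $L^{2}(\nu)$ and bounded in $L^{p}(\nu)$, hence weakly null in $L^{p}(\nu)$. So $g_{n}=L\gamma_{n}\to0$ in measure. In other words, there are sets $A_{n}$ with $\mu(A_{n})\to0$ and $\sup_{A_{n}^{c}}|g_{n}|\to0$.

For fixed $g\in L^{p}(\mu)$, the disjointly supported functions $P_{A_{n}^{c}}g$ and $P_{A_{n}}g_{n}$ differ from $g$ and $g_{n}$ by $o(1)$ in norm. Since $(g_{n})$ is bounded,
\begin{equation}\label{additive}
\|g+g_{n}\|^{p}-\|g\|^{p}-\|g_{n}\|^{p}\to0.
\end{equation}
We can therefore choose $n_{1}<n_{2}<\ldots$ successively so that
\[\bigg|\,\Big\|\sum_{j=1}^{k}g_{n_{j}}\Big\|^{p}-\sum_{j=1}^{k}\|g_{n_{j}}\|^{p}\bigg|<1,\quad k\geq1.\]
But $\|\gamma_{n_{1}}+\ldots+\gamma_{n_{k}}\|=\sqrt{k}\,\|\gamma_{1}\|$. If $L$ were bounded below, the first term would be of order exactly $k^{p/2}$ and the second of order exactly $k$. This is impossible for $p\neq2$.
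\end{proof}

\begin{lemma}\label{absorb}
Let $J$ be a countable set, possibly finite, and let $D$ be a diagonal operator on $l^{p}(J)$ with entries in $\Omega(\mu)$. Then $M_{\mu}\sim M_{\mu}\oplus D$.
\end{lemma}
\begin{proof}
Write $M=M_{\mu}$, and assume that $J\neq\emptyset$. Let $\lambda_{1},\lambda_{2},\ldots$ list the entries of $D$, each infinitely often, and let $\Delta$ be the diagonal operator on $l^{p}$ with these entries. Relabelling the basis gives $\Delta\sim\Delta\oplus D$.

Since $\lambda_{n}\in\Omega(\mu)$, the measure of the punctured disc $B_{n}=\{0<|z-\lambda_{n}|<r_{n}\}$ is positive, and it tends to $0$ with $r_{n}$. Choose the radii successively so that $r_{n}\leq2^{-n}$ and $\mu(B_{n+1})\leq\mu(B_{n})/3$. The sets $A_{n}=B_{n}\setminus\bigcup_{m>n}B_{m}$ are then disjoint, and $\mu(A_{n})\geq\mu(B_{n})/2>0$. Put
\[E_{n}f=\frac{I(A_{n})}{\mu(A_{n})}\int_{A_{n}}f\,d\mu,\qquad Ef=\sum_{n}E_{n}f,\qquad Nf=\sum_{n}\lambda_{n}E_{n}f.\]
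Then $E$ is a projection of norm one, and the normalized indicators of the $A_{n}$ identify its range isometrically with $l^{p}$. The operator $N$ acts as $\Delta$ on this range and vanishes on $\ker E$. Both
\[ME-N=\sum_{n}(M-\lambda_{n})E_{n}\quad\text{and}\quad EM-N=\sum_{n}E_{n}(M-\lambda_{n})\]
are compact, since the $n$th terms have rank at most one and norm at most $r_{n}$. Hence so is
\begin{equation}\label{split}
M-\big[(1-E)M(1-E)+N\big]=(ME-N)+(EM-N)(1-E).
\end{equation}
The operator in brackets has the form $T\oplus\Delta$ on $\ker E\oplus\mathrm{ran}\,E$. Therefore
\[M\sim T\oplus\Delta\sim T\oplus\Delta\oplus D\sim M\oplus D.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i)$\Rightarrow$(ii). Let $W$ be an isomorphism with $WM_{\mu_{1}}-M_{\mu_{2}}W$ compact. Suppose that some Borel set is null for $\mu_{2}'$ but not for $\mu_{1}'$. Remove from it the countably many atoms of $\mu_{1}$ and $\mu_{2}$. By regularity, what remains contains a compact set $F$ with $\mu_{1}(F)>0$. Then $\nu=\mu_{1}|_{F}$ is nonatomic and $\mu_{2}(F)=0$. By Lemmas \ref{measure} and \ref{gauss}, $W$ is not bounded below on $L^{p}(\nu)\subset L^{p}(\mu_{1})$, which is absurd. By symmetry, $\mu_{1}'$ and $\mu_{2}'$ have the same null sets.

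The relation $\sim$ preserves the essential spectrum, so it remains to check that the essential spectrum of $M_{\mu}$ is $\Omega(\mu)$. If $\lambda\notin\Omega(\mu)$, then $|z-\lambda|$ is bounded away from $0$ on $\mathrm{supp}(\mu)\setminus\{\lambda\}$, so $M_{\mu}-\lambda$ is Fredholm. If $\lambda\in\Omega(\mu)$, it is not Fredholm, by Lemma \ref{absorb} applied to the scalar operator $\lambda$ on $l^{p}$.

(ii)$\Rightarrow$(i). The set $\Omega=\Omega(\mu_{1})=\Omega(\mu_{2})$ is compact and nonempty. The operator $M_{\mu_{i}}$ is the direct sum of $M_{\mu_{i}'}$ and a diagonal operator that has each atom of $\mu_{i}$ as an entry once. For every $\delta>0$, only finitely many points of the compact set $\mathrm{supp}(\mu_{i})$ are at distance at least $\delta$ from $\Omega$. So moving each entry to a nearest point of $\Omega$ is a compact perturbation. Thus $M_{\mu_{i}}\sim M_{\mu_{i}'}\oplus D_{i}$, where $D_{i}$ is diagonal with entries in $\Omega$. Also, the surjective isometry $f\mapsto(d\mu_{1}'/d\mu_{2}')^{1/p}f$ intertwines $M_{\mu_{1}'}$ and $M_{\mu_{2}'}$. Two applications of Lemma \ref{absorb} now give
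\begin{equation}\label{chain}
M_{\mu_{1}}\sim M_{\mu_{1}'}\oplus D_{1}\oplus D_{2}\sim M_{\mu_{2}'}\oplus D_{2}\oplus D_{1}\sim M_{\mu_{2}},
\end{equation}
which is (i).
\end{proof}

The same lemmas recover \cite[Theorem 3.8]{Boedihardjo}. Call $S$ and $T$ {\it approximately similar} if there are isomorphisms $W_{n}$, with $\|W_{n}\|$ and $\|W_{n}^{-1}\|$ bounded, such that the operators $W_{n}S-TW_{n}$ are compact and tend to $0$ in norm.

\begin{theorem}[\cite{Boedihardjo}]
For $p\neq2$, the operators $M_{\mu_{1}}$ and $M_{\mu_{2}}$ are approximately similar exactly when $\mu_{1}'$ and $\mu_{2}'$ have the same null sets and $\mathrm{supp}(\mu_{1})=\mathrm{supp}(\mu_{2})$.
\end{theorem}
\begin{proof}
Approximate similarity preserves the spectrum, which for $M_{\mu}$ is $\mathrm{supp}(\mu)$. Our comparison of null sets did not use that the supports are infinite. So both conditions are necessary.

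For the converse, take $r_{n}\leq\epsilon2^{-n}$ in the proof of Lemma \ref{absorb}. Then (\ref{split}) has norm at most $3\epsilon$, while $\|E\|=1$ for every $\epsilon$. Hence that lemma holds for approximate similarity. The isolated points of the common support are atoms of both measures and give a common diagonal summand $D_{0}$. The other atoms of $\mu_{i}$ are cluster points and give a summand $D_{i}$. Now repeat (\ref{chain}) with $M_{\mu_{i}'}\oplus D_{0}$ in place of $M_{\mu_{i}'}$.
\end{proof}

\section{An open problem}
Section 2 controls only the operator norm of $K$. For measures on $\mathbb{R}$, the estimates by levels in \cite[Theorem 2.3]{Boedihardjo} also make $K$ small in the $1$-summing norm. We have not seen an answer to the corresponding question in the plane.

\begin{problem}[\cite{Boedihardjo}]
Suppose that $p\neq2$ and that $\mu$ is area measure on a square. Is some $1$-summing perturbation of $M_{\mu}$ diagonal in an unconditional basis of $L^{p}(\mu)$?
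\end{problem}

\end{document}
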